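\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,upgreek,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\spp}{\operatorname{sp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Weil}[1]{\mathrm{Weil}_{#1}}
\newcommand{\LF}{\mathcal{L}_F}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bpsi}{\uppsi}
\newcommand{\trans}{\check{\mathcal{T}}}
\newcommand{\abs}{|\cdot|}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\gp}{\mathrm{gp}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
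\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{Rmk}{Remark}
\numberwithin{equation}{section}

\title{Arthur packets for metaplectic groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W.-W.\ Li proved that the distributions attached by endoscopy to an Arthur parameter of a metaplectic group are characters of genuine representations, that these are unitary when the parameter is bounded, and that they describe the genuine discrete automorphic spectrum. We give a shorter proof, valid over all local fields of characteristic zero and all number fields. It uses a single globalization, and no Arthur packet has to be constructed at the auxiliary places. Two kinds of explicit Langlands quotients suffice there. Their coefficients are read off from two terms in the expansion of a stable character into standard characters.
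\end{abstract}

{\scriptsize
\begin{tabular}{ll}
\textbf{MSC (2020)} & Primary 22E50; Secondary 11F70, 11F72 \\
\textbf{Keywords} & metaplectic group, Arthur packet, endoscopy, standard module
\end{tabular}}

\tableofcontents

\section{Introduction}
\subsection*{Overview}
Let $W$ be a symplectic space of dimension $2n$ over a local field $F$ of characteristic zero, and let $\bpsi$ be a non-trivial additive character of $F$. These data determine the eightfold metaplectic covering $\tilde{G}$ of $\Sp(W)$, which has the same genuine representations as Weil's twofold covering. Its dual group is $\Sp(2n,\CC)$. Its elliptic endoscopic groups are the split groups
\[ G^! = \SO(2n'+1) \times \SO(2n''+1), \qquad n'+n''=n, \]
the pair $(n',n'')$ being ordered. Each comes with a transfer map $\trans_{n',n''}$ from stable virtual characters of $G^!(F)$ to genuine virtual characters of $\tilde{G}$; see \cite{Ad98,Re99,Li11,Li21}.

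The tempered L-packets of $\tilde{G}$ were constructed by Adams--Barbasch \cite{AB98} and Gan--Savin \cite{GS12}, and Luo \cite{Lu20} proved their character relations. Over number fields, Gan--Ichino \cite{GI18} decomposed the discrete spectrum according to Arthur parameters and described the part indexed by generic ones. The general case, conjectured by Gan \cite{Ga14}, was settled by Li \cite{Li24}. More recently J.\ Chen \cite{Ch26} described the non-Archimedean packets explicitly, taking Li's local theorem as an input. The purpose of this article is to give a short proof of Li's main local and global theorems.

\subsection*{Main local results}
Let $\LF$ be $\Weil{F}$ if $F$ is Archimedean and $\Weil{F}\times\SL(2,\CC)$ otherwise. By a \emph{parameter} we mean a finite-dimensional semisimple representation of $\LF\times\SL(2,\CC)$, continuous on $\Weil{F}$ and algebraic on the $\SL(2,\CC)$ factors. It is \emph{bounded} if the image of $\Weil{F}$ is. Write $\Psi^+(\tilde{G})$ for the set of symplectic parameters of dimension $2n$.

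To a symplectic parameter $\psi$ are attached Arthur's stable character $S\Theta_\psi$ on the split group $\SO(\dim\psi+1)$, and the root number $\epsilon(\psi):=\epsilon(\frac12,\psi|_{\LF},\bpsi)\in\{\pm1\}$. For symplectic $\psi',\psi''$ of dimensions $2n',2n''$, put
\[ T(\psi',\psi'') := \epsilon(\psi'')\,\trans_{n',n''}\left(S\Theta_{\psi'}\otimes S\Theta_{\psi''}\right). \]

Given $\psi\in\Psi^+(\tilde{G})$, let $S_\psi$ be its centralizer in $\Sp(2n,\CC)$ and $\cS_\psi:=\pi_0(S_\psi)$. Let $x_\psi\in\cS_\psi$ be the class of $s_\psi:=\psi(1,-1)$. An involution $s\in S_\psi$ splits $\psi$ into its $(+1)$-eigenspace $\psi'$ and its $(-1)$-eigenspace $\psi''$, and we set $T_{\psi,s}:=T(\psi',\psi'')$.

\begin{Thm}[Li {\cite[Theorem 4.5.2]{Li24}}]\label{thm:local}
Let $\psi\in\Psi^+(\tilde{G})$. The distribution $T_{\psi,s}$ depends only on the class $x\in\cS_\psi$ of $s$. For every character $\chi$ of $\cS_\psi$, the distribution
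\[ \pi_{\psi,\chi} := |\cS_\psi|^{-1}\sum_{x\in\cS_\psi}\chi(x_\psi x)\,T_{\psi,x} \]
is a finite sum, possibly empty and possibly with repetitions, of genuine irreducible characters. If $\psi$ is bounded, they are all unitary.
\end{Thm}

The \emph{Arthur packet} $\Pi_\psi$ is the multi-set of all these summands. A member $\pi$ coming from $\pi_{\psi,\chi}$ carries the label $\langle\cdot,\pi\rangle:=\chi$.

\subsection*{Main global results}
Consider the ad\'elic covering attached to a symplectic space of dimension $2n$ over a number field $\dot{F}$ and to a non-trivial character $\dot{\bpsi}$ of $\dot{F}\backslash\A$. Let $r(b)$ be the irreducible representation of $\SL(2,\CC)$ of dimension $b$. A \emph{discrete global parameter} is a formal sum
\[ \dot{\psi}=\bigoplus_{i\in I}\dot{\phi}_i\boxtimes r(b_i), \qquad \sum_{i\in I} d_ib_i=2n, \]
of distinct terms. Here $\dot{\phi}_i$ is a self-dual cuspidal automorphic representation of $\GL(d_i,\A)$, of symplectic type if $b_i$ is odd and of orthogonal type if $b_i$ is even. It has localizations $\dot{\psi}_v\in\Psi^+(\tilde{G}_v)$. The group $\cS_{\dot{\psi}}:=\bmu_2^I$ maps to every $\cS_{\dot{\psi}_v}$, and $s_{\dot{\psi}}:=((-1)^{b_i-1})_i$ maps to $x_{\dot{\psi}_v}$. Put
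\[ \nu_{\dot{\psi}}(s):=\prod_{i:\,s_i=-1}\epsilon(\tfrac12,\dot{\phi}_i)^{b_i}, \qquad \epsilon_{\dot{\psi}}:=\epsilon^{\mathrm{Art}}_{\dot{\psi}}\,\nu_{\dot{\psi}}, \]
where $\epsilon^{\mathrm{Art}}_{\dot{\psi}}$ is the sign character of \cite[Theorem 1.5.2]{Ar13} for $\SO(2n+1)$.

Let $L^2_{\dot{\psi}}$ be the part of the genuine discrete spectrum $L^2_{\disc,-}$ whose Satake parameters are those of $\dot{\psi}$ at almost all places. By Gan--Ichino \cite[Theorem 1.1]{GI18},
\begin{equation}\label{eq:GI}
L^2_{\disc,-}=\widehat{\bigoplus}_{\dot{\psi}\ \text{discrete}}L^2_{\dot{\psi}}.
\end{equation}

\begin{Thm}[Li {\cite[\S 5.4]{Li24}}]\label{thm:global}
For every discrete $\dot{\psi}$, the representation $L^2_{\dot{\psi}}$ is the Hilbert direct sum of the $\bigotimes'_v\pi_v$, taken over all families of members $\pi_v\in\Pi_{\dot{\psi}_v}$ such that $\pi_v$ is spherical for almost all $v$ and $\prod_v\langle\cdot,\pi_v\rangle$ pulls back to $\epsilon_{\dot{\psi}}$ on $\cS_{\dot{\psi}}$.
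\end{Thm}

\subsection*{Idea of the proofs}
For a genuine irreducible representation $\pi$ and $x\in\cS_\psi$, put
\[ m_\psi(\pi;x):=\text{the coefficient of $\pi$ in } T_{\psi,x_\psi x}. \]
Theorem \ref{thm:local} concerns the Fourier coefficients of this function of $x$. Call $\pi$ a \emph{test representation} for a character $\kappa$ of $\cS_\psi$ if $m_\psi(\pi;\cdot)=\kappa$.

The stable trace formula expresses the automorphic multiplicity of $\bigotimes'_v\pi_v$ as the average of $\epsilon_{\dot{\psi}}\prod_v m_{\dot{\psi}_v}(\pi_v;\cdot)$ over $\cS_{\dot{\psi}}$. Suppose that $\dot{\psi}_u=\psi$ and that $\pi_v$ is a test representation for every $v\neq u$. Then this multiplicity is a Fourier coefficient of $m_\psi(\pi_u;\cdot)$. So it is enough to find test representations that reach every character of $\cS_{\dot{\psi}}$. We use two kinds.

\begin{enumerate}
\item Every member of the L-packet of the L-parameter $\phi_\psi$ attached to $\psi$ is a test representation, with no hypothesis on $\psi$ (Proposition \ref{prop:first}). This disposes of all the places where we have no control over $\dot{\psi}$, and it reaches the coordinates of $\bmu_2^I$ with $b_i$ odd.

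\item For the coordinates with $b_i$ even, we merge two characters $\zeta\abs^{\pm1/2}$ in $\phi_\psi$ into a Steinberg parameter. Under suitable conditions, one Langlands quotient for the new parameter has the wrong central character to occur in the standard module of $\phi_\psi$. It is therefore a test representation (Proposition \ref{prop:second}). The sign needed for this comes from one short exact sequence on $\GL(N)$.
\end{enumerate}

The local-global scheme is that of Arthur \cite[Chapter 7]{Ar13} and Li. The formal Lemmas \ref{lem:phi-psi} and \ref{lem:induction} and the multiplicity identity of \S\ref{sec:global} are Li's, and we prove them again. The first kind of test representation goes back to \cite[Proposition 7.4.1]{Ar13}. It appears in \cite[\S 6.3]{Li24} under the hypothesis that the $\pi_{\psi,\chi}$ are already known to be positive, or to be multiples of distinct irreducibles. We observe that the argument given there does not need this hypothesis. The use of the second kind is the new step.

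For comparison, the auxiliary places in \cite[\S\S 7--8]{Li24} carry anti-tempered packets. Their construction requires the commutation of transfer with the Aubert--Zelevinsky involution \cite{Ch24}, the sign identities of \cite{LLS24} for split and non-split orthogonal groups, and a comparison of cuspidal supports under the $\Theta$-correspondence. The global parameter is then controlled at every ramified place, and the global argument is run three times: for real parameters in general position, for $F\neq\CC$, and for $F=\CC$. None of these steps occurs below.

\begin{Rmk}
We share four deep inputs with \cite{Li24}: Arthur's classification \cite{Ar13,AGIKMS}, the stable trace formula for $\tilde{G}$ \cite{Li21}, the decomposition \eqref{eq:GI}, and Luo's tempered character relations. We inherit their hypotheses. In particular the twisted weighted fundamental lemma is granted, exactly as in \cite{Li24}. The complements in \cite[\S\S 9--10]{Li24}, such as the comparisons in ranks one and two, concern the same distributions and are not revisited.
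\end{Rmk}

\subsection*{Organization}
The local results that we quote are stated in \S\ref{sec:review}. Test representations are constructed in \S\ref{sec:local}, the multiplicity identity is derived in \S\ref{sec:global}, and both theorems are proved in \S\ref{sec:proof}.

\subsection*{Conventions}
Haar measures are fixed, and representations of finite length are identified with their characters whenever they are added. Normalized parabolic induction is written $\times$ for general linear groups and $\rtimes$ for the other groups. On the eightfold covering this makes sense because $\bpsi$ splits it over the $\GL$ factors of Levi subgroups. The identity counts as an involution, and the trivial character counts as quadratic. Characters of $F^\times$ and of $\Weil{F}$ are identified. We denote by $-1\in\tilde{G}$ the central lift of $-1$ that acts by $+1$ on the even Weil representation and by $-1$ on the odd one.

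\section{Parameters and endoscopy}\label{sec:review}
\subsection{Parameters}
An \emph{L-parameter} is a parameter trivial on the last factor $\SL(2,\CC)$. Every parameter $\psi$ yields the L-parameter
\[ \phi_\psi(w):=\psi\left(w,\operatorname{diag}(|w|^{1/2},|w|^{-1/2})\right). \]
For non-Archimedean $F$, the irreducible L-parameters are written $\rho\otimes\spp(a)$, where $\rho$ is an irreducible representation of $\Weil{F}$ and $\spp(a)$ is the $a$-dimensional irreducible representation of $\SL(2,\CC)\subset\LF$. A parameter trivial on this subgroup is said to have \emph{trivial monodromy}.

Let $\psi$ be symplectic, and let $I^+$ be the set of classes of its irreducible symplectic constituents. Then $\cS_\psi=\bmu_2^{I^+}$. The class of an involution $s$ records the parities of the multiplicities of these constituents in $\psi''$, and every class contains an involution. We can write $\psi=\psi_{\gp}\oplus\tau\oplus\tau^\vee$, where $\psi_{\gp}$ is the sum of all the irreducible symplectic constituents, with their multiplicities. The parameter $\psi_{\gp}$ is bounded. If $\psi=\psi_{\gp}$, then $\psi$ has \emph{good parity}.

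Root numbers are multiplicative in direct sums. By \cite[\S 5]{GGP12}, for any parameter $\tau$ and any ramified quadratic character $\zeta$ of a non-Archimedean field,
\begin{equation}\label{eq:eps}
\epsilon(\tau\oplus\tau^\vee)=\det(\tau|_{\LF})(-1), \qquad \epsilon(\zeta\otimes\spp(2))=\zeta(-1).
\end{equation}

\begin{lemma}\label{lem:phi-psi}
For symplectic $\psi$ we have $\epsilon(\psi)=\epsilon(\phi_\psi)$. The map $\cS_\psi\to\cS_{\phi_\psi}$ induced by $S_\psi\subset S_{\phi_\psi}$ sends $x_\psi$ to $1$.
\end{lemma}
\begin{proof}
Let $\psi_k$ be the weight $k$ space for the diagonal torus of the last $\SL(2,\CC)$. Then $\psi|_{\LF}=\bigoplus_k\psi_k$ and $\phi_\psi=\bigoplus_k\psi_k\abs^{k/2}$, with $\psi_{-k}\simeq\psi_k^\vee$. By \eqref{eq:eps}, each pair $\pm k\neq0$ contributes $\det\psi_k(-1)$ to both root numbers. The image of this torus is connected, centralizes $\phi_\psi$ and contains $s_\psi$.
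\end{proof}

\subsection{Standard modules}
Write an L-parameter as $\xi=\bigoplus_j\xi_j\abs^{t_j}$, with $\xi_j$ bounded irreducible and $t_j\in\R$. We call the $t_j$ its \emph{exponents}, and define its norm by
\[ \|\xi\|^2:=\sum_j t_j^2\dim\xi_j. \]
This quantity is additive in direct sums. Let $\rho_\xi$ be the standard module of $\GL(\dim\xi,F)$ attached to $\xi$, and $\pi_\xi$ its Langlands quotient.

\begin{description}
\item[(F1)] \emph{Tempered packets} \cite{AB98,GS12,Lu20}; for $F=\CC$ see \cite[\S 7.6]{Li19}. The tempered genuine irreducible representations of $\tilde{G}$ are in bijection with the pairs $(\xi,\chi)$, where $\xi\in\Psi^+(\tilde{G})$ is a bounded L-parameter and $\chi$ is a character of $\cS_\xi$. Writing them as $J(\xi,\chi)$, we have $T_{\xi,s}=\sum_\chi\chi(s)J(\xi,\chi)$ for every involution $s\in S_\xi$.
\end{description}

Any symplectic L-parameter is of the form $\xi=\alpha\oplus\xi_0\oplus\alpha^\vee$, with $\xi_0$ bounded and all exponents of $\alpha$ positive. Then $\cS_\xi=\cS_{\xi_0}$. Let $I(\xi,\chi):=\rho_\alpha\rtimes J(\xi_0,\chi)$, and let $J(\xi,\chi)$ be its Langlands quotient.

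\begin{description}
\item[(F2)] \emph{Langlands classification} \cite[IV.4, XI.2]{BW00}, \cite{BJ13}. The $J(\xi,\chi)$ are pairwise inequivalent and exhaust the genuine irreducible representations. In $I(\xi,\chi)$ the quotient $J(\xi,\chi)$ occurs once, and every other constituent has an L-parameter of norm strictly less than $\|\xi\|$. The same holds for $\pi_\xi$ in $\rho_\xi$.
\end{description}

For a parameter $\tau$ with irreducible summands $\tau_1,\dots,\tau_k$, put $\sigma_\tau:=\pi_{\phi_{\tau_1}}\times\cdots\times\pi_{\phi_{\tau_k}}$. The central element $-1$ acts on $\sigma_\tau$ by $\det(\tau|_{\LF})(-1)$. If $\tau$ is bounded, then $\sigma_\tau$ is a product of unitary Speh representations, hence unitary. If $\tau$ is an L-parameter, then $\sigma_\tau$ and $\rho_\tau$ have the same character.

\subsection{Stable characters}
Let $\theta$ be the pinned outer involution of $\GL(N)$, and fix a $\theta$-stable Whittaker datum. Every standard module $\rho_\xi$ has a unique Whittaker functional up to scalars. If $\xi$ is self-dual, there is a unique isomorphism $\rho_\xi\to\rho_\xi\circ\theta$ preserving this functional, and it descends to $\pi_\xi$. Denote the resulting twisted characters by $\tilde{\rho}_\xi$ and $\tilde{\pi}_\xi$. This is Arthur's normalization; see \cite[\S 1]{AGIKMS}. (In \cite[\S 2.2]{Ar13} the operator is induced from tempered data. This gives the same operator, since the Jacquet integral is $\theta$-equivariant.)

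\begin{description}
\item[(F3)] \emph{Induction} \cite[\S\S 1.5, 2.2]{Ar13}. For symplectic $\psi$ and any parameter $\tau$, we have $S\Theta_{\psi\oplus\tau\oplus\tau^\vee}=\sigma_\tau\rtimes S\Theta_\psi$. For unbounded parameters this is the definition of $S\Theta$.

\item[(F4)] \emph{Twisted expansion} \cite[(2.2.9), (2.2.12)]{Ar13}. Let $\psi$ be bounded and symplectic, and write $\tilde{\pi}_{\phi_\psi}=\sum_\xi n(\psi,\xi)\tilde{\rho}_\xi$. Then only symplectic $\xi$ occur, and $S\Theta_\psi=\sum_\xi n(\psi,\xi)S\Theta_\xi$.
\end{description}

\subsection{Transfer}
We say that we are in the \emph{unramified situation} if $F$ is non-Archimedean of odd residual characteristic, $\bpsi$ has conductor $\mathfrak{o}_F$, and a self-dual lattice in $W$ is given. The covering then splits over the stabilizer of the lattice, and ``spherical'' refers to this subgroup. A parameter is \emph{unramified} if it has trivial monodromy and is trivial on inertia. For unramified $\psi\in\Psi^+(\tilde{G})$, let $\pi^\circ_\psi$ be the spherical representation with Satake parameter $\phi_\psi(\mathrm{Frob})$.

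\begin{description}
\item[(F5)] \emph{Formal properties} \cite[Proposition 3.8.4]{Li21}, \cite[Proposition 5.16]{Li11}. Let $S',S''$ be stable virtual characters, and let $\sigma$ be a representation of $\GL(k,F)$ of finite length on which $-1$ acts by a scalar $z$. Omitting the indices of $\trans$,
\[ \trans((\sigma\rtimes S')\otimes S'')=\sigma\rtimes\trans(S'\otimes S''), \qquad \trans(S'\otimes(\sigma\rtimes S''))=z\,\sigma\rtimes\trans(S'\otimes S''). \]
Moreover, $\trans_{0,n}(S')$ is the translate of $\trans_{n,0}(S')$ by $-1\in\tilde{G}$.

\item[(F6)] \emph{Spherical fundamental lemmas}, for $\tilde{G}$ \cite{Lu18} and for the twisted $\GL(N)$ \cite{LMW18}. In the unramified situation, let $\psi=\psi'\oplus\psi''$ be unramified. Then $\trans(S\Theta_{\psi'}\otimes S\Theta_{\psi''})$ and the character of $\pi^\circ_\psi$ agree on the spherical Hecke algebra of $\tilde{G}$.
\end{description}

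\section{Local theory}\label{sec:local}
\subsection{The distributions \texorpdfstring{$T_{\psi,s}$}{T}}

\begin{lemma}\label{lem:induction}
Let $\psi=\psi_{\gp}\oplus\tau\oplus\tau^\vee$ be a symplectic parameter.
\begin{enumerate}
\item[(i)] $T_{\psi,s}$ depends only on the class of $s$ in $\cS_\psi$.
\item[(ii)] $\pi_{\psi,\chi}=\sigma_\tau\rtimes\pi_{\psi_{\gp},\chi}$ for every character $\chi$ of $\cS_\psi=\cS_{\psi_{\gp}}$.
\item[(iii)] If $\xi$ is a symplectic L-parameter, then $T_{\xi,s}=\sum_\chi\chi(s)I(\xi,\chi)$, and $-1\in\tilde{G}$ acts on $I(\xi,\chi)$ by $\epsilon(\xi)\chi(-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta$ be any parameter. By \eqref{eq:eps}, the sign $z$ in (F5) for $\sigma_\beta$ equals $\epsilon(\beta\oplus\beta^\vee)$. Hence (F3) and (F5) give
\begin{equation}\label{eq:move}
T(\psi'\oplus\beta\oplus\beta^\vee,\psi'')=\sigma_\beta\rtimes T(\psi',\psi'')=T(\psi',\psi''\oplus\beta\oplus\beta^\vee).
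\end{equation}
Thus summands $\beta\oplus\beta^\vee$ can be moved from $\psi''$ to $\psi'$ without changing $T$. Moving as many as possible leaves in $\psi''$ one copy of each irreducible symplectic constituent of odd multiplicity. The resulting pair depends only on the class of $s$, which proves (i).

For (ii), represent each class by an involution that is trivial on $\tau\oplus\tau^\vee$ and apply \eqref{eq:move}. Note that $x_\psi=x_{\psi_{\gp}}$.

The first formula in (iii) follows in the same way from $\xi=\alpha\oplus\xi_0\oplus\alpha^\vee$ and (F1). By (F5), $T_{\xi,-1}=\sum_\chi\chi(-1)I(\xi,\chi)$ is $\epsilon(\xi)$ times the translate of $T_{\xi,1}=\sum_\chi I(\xi,\chi)$ by $-1$. The characters $I(\xi,\chi)$ are linearly independent by (F2), and $-1$ acts on each $I(\xi,\chi)$ by a scalar. Comparing coefficients gives the second assertion.
\end{proof}

In particular the function $m_\psi(\pi;\cdot)$ is well defined, and
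\begin{equation}\label{eq:fourier}
\text{the coefficient of $\pi$ in $\pi_{\psi,\chi}$}\;=\;|\cS_\psi|^{-1}\sum_{x\in\cS_\psi}\chi(x)\,m_\psi(\pi;x).
\end{equation}

\subsection{Two coefficients in the standard expansion}
Suppose for the moment that $F$ is non-Archimedean. For an L-parameter $\xi$, let $\lambda_\xi$ be obtained by replacing each summand $\rho\otimes\spp(a)$ by $\bigoplus_{h=0}^{a-1}\rho\abs^{\frac{a-1}{2}-h}$. This is the cuspidal support of $\rho_\xi$. Summing squares along each segment gives
\begin{equation}\label{eq:norm}
\|\lambda_\xi\|^2-\|\xi\|^2=\sum_{\rho\otimes\spp(a)\subset\xi}\frac{a^3-a}{12}\,\dim\rho .
\end{equation}

\begin{definition}
Let $F$ be non-Archimedean and $\zeta$ a ramified quadratic character. A symplectic parameter $\psi$ is \emph{$\zeta$-isolated} if it has trivial monodromy and
\[ \psi=(\zeta\boxtimes r(b))\oplus\psi_1, \qquad b \text{ even}, \qquad \zeta\abs^{1/2}\not\subset\phi_{\psi_1}. \]
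Each of $\zeta\abs^{\pm1/2}$ then occurs exactly once in $\phi_\psi$. Let $\phi_\psi^\sharp$ be the L-parameter obtained by replacing their sum by $\zeta\otimes\spp(2)$.
\end{definition}

By \eqref{eq:eps} and Lemma \ref{lem:phi-psi}, for such $\psi$ we have
\begin{equation}\label{eq:eps-sharp}
\epsilon(\phi^\sharp_\psi)=\epsilon(\phi_\psi)=\epsilon(\psi).
\end{equation}
The right side of \eqref{eq:norm} is at least $\frac12$ unless $\xi$ has trivial monodromy, and it equals $\frac12$ for $\xi=\phi_\psi^\sharp$. Therefore
\begin{equation}\label{eq:gap}
\lambda_\xi=\phi_\psi \text{ and } \xi\neq\phi_\psi \quad\Longrightarrow\quad \|\xi\|\leq\|\phi^\sharp_\psi\|.
\end{equation}

\begin{lemma}\label{lem:expansion}
For any $F$ and any symplectic parameter $\psi$, there is a finite expansion $S\Theta_\psi=\sum_\xi n(\psi,\xi)S\Theta_\xi$ over symplectic L-parameters with the following properties.
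\begin{enumerate}
\item[(i)] $n(\psi,\phi_\psi)=1$, and every other $\xi$ that occurs satisfies $\|\xi\|<\|\phi_\psi\|$.
\item[(ii)] If $F$ is non-Archimedean, every $\xi$ that occurs satisfies $\lambda_\xi=\lambda_{\phi_\psi}$.
\item[(iii)] If $\psi$ is $\zeta$-isolated, then $n(\psi,\phi_\psi^\sharp)=-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $\psi$ is bounded, and use the expansion in (F4). The matrix expressing the $\tilde{\rho}_\xi$ in terms of the $\tilde{\pi}_\xi$ is unitriangular for the norm by (F2), and it respects cuspidal supports. So does its inverse. This gives (i) and (ii).

For (iii), write $\phi=\phi_\psi$ and $\phi^\sharp=\phi^\sharp_\psi$. The exponents of $\phi$ lie in $\frac12\Z$, so
\[ \rho_\phi=A\times\zeta\abs^{1/2}\times B\times\zeta\abs^{-1/2}\times A', \]
where $A$, $B$, $A'$ are products of supercuspidal representations with positive, zero and negative exponents respectively. No factor of $B$ is linked to $\zeta\abs^{1/2}$, so $\zeta\abs^{1/2}\times B\simeq B\times\zeta\abs^{1/2}$ by \cite{Ze80}. The representation $\zeta\abs^{1/2}\times\zeta\abs^{-1/2}$ of $\GL(2,F)$ has the twisted Steinberg representation $\St_\zeta$ as a subrepresentation, with quotient $\zeta\circ\det$. We obtain an exact sequence
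\[ 0\to\underbrace{A\times B\times\St_\zeta\times A'}_{=\,\rho_{\phi^\sharp}}\to\rho_\phi\to\underbrace{A\times B\times(\zeta\circ\det)\times A'}_{=:\,Q}\to0 . \]
By the geometric lemma, $\zeta\abs^{1/2}$ precedes $\zeta\abs^{-1/2}$ in every term of the supercuspidal Jacquet modules of $\rho_{\phi^\sharp}$, and follows it in every term for $Q$. Each of these characters occurs only once in $\phi$. Hence $\rho_{\phi^\sharp}$ and $Q$ have no irreducible constituent in common.

The normalized $\theta$-operator on $\rho_\phi$ carries $\rho_{\phi^\sharp}$ to a subrepresentation isomorphic to $\rho_{\phi^\sharp}\circ\theta\simeq\rho_{\phi^\sharp}$. This subrepresentation maps to zero in $Q$, so the operator preserves $\rho_{\phi^\sharp}$. The twisted Jacquet functor defining Whittaker functionals is exact, and it has one-dimensional values on both standard modules. Thus the Whittaker functional of $\rho_\phi$ restricts to a non-zero one on $\rho_{\phi^\sharp}$. The restricted operator preserves it, and is therefore the normalized operator of $\rho_{\phi^\sharp}$. It follows that $\tilde{\pi}_{\phi^\sharp}$ has coefficient $+1$ in $\tilde{\rho}_\phi$.

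Now compare the coefficients of $\tilde{\pi}_{\phi^\sharp}$ in $\tilde{\pi}_\phi=\sum_\xi n(\psi,\xi)\tilde{\rho}_\xi$. By (ii), \eqref{eq:gap} and (F2), only $\xi=\phi$ and $\xi=\phi^\sharp$ contribute. Hence $0=1+n(\psi,\phi^\sharp)$.

For general $\psi$, write $\psi=\psi_{\gp}\oplus\tau\oplus\tau^\vee$. Applying (F2) to each factor of $\sigma_\tau$, we get $\sigma_\tau=\sum_\alpha c_\alpha\rho_\alpha$ with $c_{\phi_\tau}=1$. The other $\alpha$ have smaller norm and, for non-Archimedean $F$, the same cuspidal support. By (F3),
\[ S\Theta_\psi=\sum_{\alpha,\beta}c_\alpha\,n(\psi_{\gp},\beta)\,S\Theta_{\alpha\oplus\beta\oplus\alpha^\vee}. \]
Properties (i) and (ii) follow. If $\psi$ is $\zeta$-isolated, so is $\psi_{\gp}$. An equality $\alpha\oplus\beta\oplus\alpha^\vee=\phi_\psi^\sharp$ forces $\alpha$ to have trivial monodromy, because $\phi_\psi^\sharp$ has just one summand with non-trivial monodromy. Then $\alpha=\phi_\tau$ and $\beta=\phi^\sharp_{\psi_{\gp}}$, which gives (iii).
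\end{proof}

\begin{remark}
Determining twisted signs by means of Whittaker functionals is a familiar device; compare \cite{MW06}.
\end{remark}

\subsection{Test representations}
Let $s\in S_\psi$ be an involution with eigenspaces $\psi',\psi''$. Lemma \ref{lem:expansion} and Lemma \ref{lem:induction} (iii) give
\begin{equation}\label{eq:T-expansion}
T_{\psi,s}=\sum_{\xi',\xi''}n(\psi',\xi')\,n(\psi'',\xi'')\,\epsilon(\psi'')\,\epsilon(\xi'')\sum_{\chi}\chi(s_{\xi',\xi''})\,I(\xi'\oplus\xi'',\chi).
\end{equation}
Here $s_{\xi',\xi''}$ acts by $1$ on $\xi'$ and by $-1$ on $\xi''$, and $\chi$ runs over the characters of $\cS_{\xi'\oplus\xi''}$.

\begin{proposition}\label{prop:first}
Let $\psi\in\Psi^+(\tilde{G})$, and let $\chi$ be a character of $\cS_{\phi_\psi}$. Then $J(\phi_\psi,\chi)$ is a test representation for the pullback of $\chi$ to $\cS_\psi$.
\end{proposition}
\begin{proof}
Every pair in \eqref{eq:T-expansion} other than $(\phi_{\psi'},\phi_{\psi''})$ satisfies $\|\xi'\oplus\xi''\|<\|\phi_\psi\|$, by Lemma \ref{lem:expansion} (i). By (F2), such a pair does not contribute to $J(\phi_\psi,\chi)$, and the remaining pair contributes $\epsilon(\psi'')\epsilon(\phi_{\psi''})\chi(s)$. Lemma \ref{lem:phi-psi} shows that this equals $\chi(s)$ and that $\chi(x_\psi)=1$.
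\end{proof}

\begin{proposition}\label{prop:second}
Let $\psi=(\zeta\boxtimes r(b))\oplus\psi_1\in\Psi^+(\tilde{G})$ be $\zeta$-isolated, and assume that $\phi_\psi$ has no irreducible symplectic constituent. Let $\kappa(s)$ be the sign by which $s\in S_\psi$ acts on $\zeta\boxtimes r(b)$. Then the character $\kappa$ of $\cS_\psi$ has a test representation.
\end{proposition}
\begin{proof}
Write $\phi=\phi_\psi$ and $\phi^\sharp=\phi_\psi^\sharp$. The group $\cS_\phi$ is trivial. The group $\cS_{\phi^\sharp}$ has order two, and its non-trivial character $\mathrm{sgn}$ gives the sign on $\zeta\otimes\spp(2)$. We claim that $\pi:=J(\phi^\sharp,\mathrm{sgn})$ is a test representation for $\kappa$.

Consider a pair $(\xi',\xi'')$ occurring in \eqref{eq:T-expansion}, and put $\xi=\xi'\oplus\xi''$. By Lemma \ref{lem:expansion} (ii) we have $\lambda_{\xi'}=\phi_{\psi'}$ and $\lambda_{\xi''}=\phi_{\psi''}$, so $\lambda_\xi=\phi$. There are three cases.
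\begin{itemize}
\item If $\xi$ is neither $\phi$ nor $\phi^\sharp$, then $\pi$ occurs in no $I(\xi,\chi)$, by \eqref{eq:gap} and (F2).

\item Suppose $\xi=\phi$. By Lemma \ref{lem:induction} (iii) and \eqref{eq:eps-sharp}, the element $-1\in\tilde{G}$ acts on $I(\phi,\mathbf{1})$ by $\epsilon(\phi)$ and on $\pi$ by $-\epsilon(\phi)$. So $\pi$ does not occur here either.

\item Suppose $\xi=\phi^\sharp$. The conditions on $\lambda_{\xi'}$ and $\lambda_{\xi''}$ put $\zeta\otimes\spp(2)$ on the same side as $\zeta\boxtimes r(b)$. Hence $(\xi',\xi'')$ is $(\phi^\sharp_{\psi'},\phi_{\psi''})$ if $\kappa(s)=1$, and $(\phi_{\psi'},\phi^\sharp_{\psi''})$ if $\kappa(s)=-1$. In both cases Lemma \ref{lem:expansion} gives $n(\psi',\xi')n(\psi'',\xi'')=-1$. Moreover $\epsilon(\psi'')\epsilon(\xi'')=1$ by Lemma \ref{lem:phi-psi} or \eqref{eq:eps-sharp}, and $\mathrm{sgn}(s_{\xi',\xi''})=\kappa(s)$.
\end{itemize}
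Thus $\pi$ has coefficient $-\kappa(s)$ in $T_{\psi,s}$. Since $b$ is even, $\kappa(x_\psi)=-1$, and so $m_\psi(\pi;x)=\kappa(x)$.
\end{proof}

\begin{remark}
For $n=1$ and $\psi=\zeta\boxtimes r(2)$, the two propositions produce the even and the odd Weil representation attached to $\zeta$. For $n=2$, representations of the second kind can be seen in the tables of \cite[Appendix C]{GI21}.
\end{remark}

\begin{lemma}\label{lem:unramified}
In the unramified situation, let $\psi\in\Psi^+(\tilde{G})$ be unramified. Then $\epsilon(\psi'')=1$ for every involution $s$. We have $m_\psi(\pi^\circ_\psi;\cdot)=1$, and $m_\psi(\pi;\cdot)=0$ for every other spherical $\pi$.
\end{lemma}
\begin{proof}
The representation $\psi''|_{\LF}$ is a symplectic sum of unramified characters. It is therefore of the form $\tau\oplus\tau^\vee$, and \eqref{eq:eps} gives $\epsilon(\psi'')=1$. The rest follows from (F6), since distinct spherical representations give distinct characters of the spherical Hecke algebra.
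\end{proof}

\section{Global theory}\label{sec:global}
Fix the global data of the introduction, together with a lattice in the symplectic space. Let $V$ be a finite set of places outside which we are in the unramified situation. Test functions are taken to be units of the spherical Hecke algebras outside $V$. Besides \eqref{eq:GI}, we use the following two results.

\begin{description}
\item[(G1)] \emph{Stabilization} \cite[\S 13.5 and Theorem 13.6.3]{Li21}. For every infinitesimal character $\lambda$ and every family $c^V$ of Satake parameters outside $V$,
\[ I_{\disc,\lambda,c^V}(f)=\sum_{n'+n''=n}|Z_{(G^!)^\vee}|^{-1}\,S^{G^!}_{\disc,\lambda,c^V}(f^!), \]
where $f^!$ is the transfer of $f$. The left side is the trace of $f$ on the $(\lambda,c^V)$-part of $L^2_{\disc,-}$, plus a linear combination of characters of constituents of representations induced from the discrete spectra of proper Levi subgroups.

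\item[(G2)] \emph{Stable multiplicity formula} \cite[Corollary 3.4.3, Theorem 4.1.2, Lemma 4.4.1]{Ar13}. The distribution $S^{G^!}_{\disc}$ is a sum of parts indexed by the global parameters $(\dot{\psi}',\dot{\psi}'')$ of $G^!$, each part having the corresponding Satake parameters almost everywhere. Suppose that $\dot{\psi}=\dot{\psi}'\oplus\dot{\psi}''$ is discrete, and let $s\in\cS_{\dot{\psi}}$ be $-1$ exactly on the summands of $\dot{\psi}''$. Then the part indexed by $(\dot{\psi}',\dot{\psi}'')$ is
\[ \frac{|Z_{(G^!)^\vee}|}{|\cS_{\dot{\psi}}|}\,\epsilon^{\mathrm{Art}}_{\dot{\psi}}(s_{\dot{\psi}}s)\bigotimes_v\left(S\Theta_{\dot{\psi}'_v}\otimes S\Theta_{\dot{\psi}''_v}\right). \]
\end{description}

\begin{proposition}\label{prop:multiplicity}
Let $\dot{\psi}$ be discrete and unramified outside $V$. Let $\dot{\pi}=\bigotimes'_v\pi_v$ be a genuine irreducible representation with $\pi_v=\pi^\circ_{\dot{\psi}_v}$ for $v\notin V$. Then its multiplicity in $L^2_{\dot{\psi}}$ is
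\begin{equation}\label{eq:mult}
\mult(\dot{\pi})=|\cS_{\dot{\psi}}|^{-1}\sum_{s\in\cS_{\dot{\psi}}}\epsilon_{\dot{\psi}}(s)\prod_{v\in V}m_{\dot{\psi}_v}(\pi_v;s).
\end{equation}
\end{proposition}
\begin{proof}
Apply (G1) to the Satake parameters $c^V$ of $\dot{\psi}$. By \cite{JS81}, a global parameter is determined by almost all of its Satake parameters. By \eqref{eq:GI} and the description of the discrete spectrum of $\GL(k)$ in \cite{MW89}, a representation induced from the discrete spectrum of a proper Levi subgroup has, almost everywhere, the Satake parameters of some $\dot{\tau}\oplus\dot{\psi}_0\oplus\dot{\tau}^\vee$ with $\dot{\tau}\neq0$. This sum is not discrete, so proper Levi subgroups do not contribute to the left side of (G1).

On the right side, only the pairs with $\dot{\psi}'\oplus\dot{\psi}''=\dot{\psi}$ contribute. They are indexed by $s\in\cS_{\dot{\psi}}$, and Lemma \ref{lem:unramified} shows that $\prod_{v\in V}\epsilon(\dot{\psi}''_v)=\nu_{\dot{\psi}}(s)$. Sum over $\lambda$ and use (G2) and (F6). We find that the character of the $c^V$-part of $L^2_{\disc,-}$, as a representation of the covering group over $V$, is
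\[ |\cS_{\dot{\psi}}|^{-1}\sum_{s}\epsilon^{\mathrm{Art}}_{\dot{\psi}}(s_{\dot{\psi}}s)\,\nu_{\dot{\psi}}(s)\bigotimes_{v\in V}T_{\dot{\psi}_v,s}. \]
Since $\epsilon(\frac12,\dot{\phi}_i)=\pm1$, the function $\nu_{\dot{\psi}}$ is a character, and it is trivial on the coordinates with $b_i$ even. In particular $\nu_{\dot{\psi}}(s_{\dot{\psi}})=1$. Replace $s$ by $s_{\dot{\psi}}s$, and take the coefficient of $\bigotimes_{v\in V}\pi_v$ by linear independence of characters. This gives \eqref{eq:mult}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
\subsection{Globalization}
An L-parameter is \emph{elliptic} of orthogonal (resp.\ symplectic) type if it is a sum of distinct irreducible orthogonal (resp.\ symplectic) representations. Over $\R$, its restriction to $\CC^\times$ is then a sum of characters $(z/\bar{z})^{\mu}$ with $\mu\in\frac12\Z$. We call it \emph{spaced} if no two of these $\mu$ differ by $1$.

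The next lemma is a weak form of \cite[Lemma 6.2.2, Corollary 6.2.4]{Ar13} and the remarks that follow them, in that it asserts nothing outside $\Sigma$. The argument is standard; compare \cite[Appendix A]{ILM17} and \cite[\S 6.1]{Lu20}.

\begin{lemma}\label{lem:globalization}
Let $\dot{F}$ be totally real, and $\Sigma$ a finite set of places containing the real ones. For $v\in\Sigma$, let $\phi_v$ be elliptic L-parameters, all of the same dimension $d$ and the same type. Assume that $\phi_u$ is irreducible for some $u\in\Sigma$, and that $\phi_w$ is spaced for some real place $w$. Then there is a self-dual cuspidal automorphic representation $\dot{\phi}$ of $\GL(d,\A)$, of the given type, with $\dot{\phi}_v=\phi_v$ for all $v\in\Sigma$.

For $d=1$ the conclusion holds over any number field and for any finite set $\Sigma$.
\end{lemma}
\begin{proof}
By weak approximation for square classes, there is a quadratic Hecke character $\eta$ with $\eta_v=\det\phi_v$ for $v\in\Sigma$. This settles the case $d=1$. For odd $d>1$, twisting by $\eta$ reduces us to the case where all $\det\phi_v$ are trivial.

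Let $R$ be the split $\SO(d+1)$ if the type is symplectic, and $\Sp(d-1)$ if $d$ is odd. In the remaining case let $R$ be the quasisplit $\SO(d)$ attached to $\eta$. Each $\phi_v$ is a discrete parameter of $R(\dot{F}_v)$; choose a square-integrable representation $\sigma_v$ in its packet \cite[Theorem 1.5.1]{Ar13}.

There is a representation $\dot{\sigma}$ in the discrete spectrum of $R$ with $\dot{\sigma}_v\simeq\sigma_v$ for $v\in\Sigma$. For semisimple $R$ this is a theorem of Clozel \cite[\S 4.3]{Cl86}: square-integrable representations at finitely many places, including the Archimedean ones, can be prescribed at will. Otherwise $R=\SO(2)$, and it is anisotropic at every $v\in\Sigma$. Then $\prod_{v\in\Sigma}R(\dot{F}_v)$ is a compact subgroup of $R(\dot{F})\backslash R(\A)$, and we extend the given character.

By \cite[Theorem 1.5.2]{Ar13}, $\dot{\sigma}$ lies in the packet of a discrete global parameter $\dot{\xi}$ of $R$, which we view on $\GL(d)$. The infinitesimal character of $\sigma_w$ is that of $\phi_{\dot{\xi}_w}$, since twisted transfer respects infinitesimal characters \cite[I.2.8]{MW16}. A summand of $\dot{\xi}$ involving $r(b)$ with $b>1$ would give two entries differing by $1$. As $\phi_w$ is spaced, $\dot{\xi}$ is a sum of cuspidal representations of the given type.

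Let $v\in\Sigma$. The exponents of $\dot{\xi}_v$ lie in $(-\frac12,\frac12)$ by \cite{JS81}, and $\sigma_v$ is a constituent of a standard module with parameter $\dot{\xi}_v$. If one of them were non-zero, the cuspidal support of $\sigma_v$ (its infinitesimal character, if $v$ is real) would have an exponent outside $\frac12\Z$. This is impossible for a square-integrable representation; for finite $v$ see \cite[\S 8]{Xu17}. Hence $\dot{\xi}_v$ is bounded. Tempered packets are disjoint, so $\dot{\xi}_v=\phi_v$ as representations of $\mathcal{L}_{\dot{F}_v}$. Finally $\dot{\xi}$ has a single summand, because $\phi_u$ is irreducible.
\end{proof}

\subsection{The auxiliary places}\label{sec:aux}
Let $\psi\neq0$ be of good parity. Write
\[ \psi=\bigoplus_{i\in I}\phi_i\boxtimes r(b_i), \qquad d_i:=\dim\phi_i, \]
with $\phi_i$ irreducible and repetitions allowed. Split $I=I_{\mathrm{odd}}\sqcup I_{\mathrm{even}}$ according to the parity of $b_i$. Thus $\phi_i$ is symplectic for $i\in I_{\mathrm{odd}}$ and orthogonal for $i\in I_{\mathrm{even}}$.

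If $F\neq\CC$, choose a totally real field $\dot{F}$ with a place $u$ such that $\dot{F}_u\simeq F$, and with a real place $w\neq u$ \cite[Lemma 6.2.1]{Ar13}. If $F=\CC$, take $\dot{F}=\Q(\sqrt{-1})$ and its Archimedean place $u$. In this case $I_{\mathrm{odd}}$ is empty and all $\phi_i$ are trivial characters, and every mention of real places below is to be ignored. Globalize $W$ and $\bpsi$. Weak approximation allows us to match $\bpsi$ up to scaling by a square, and such a scaling does not change the local objects.

We now choose cuspidal representations $\dot{\phi}_i$, of the same type as $\phi_i$, with $\dot{\phi}_{i,u}=\phi_i$. At each real place $v\neq u$, we prescribe for $\dot{\phi}_{i,v}$ a spaced elliptic parameter. We do this so that the parameters at $w$ for distinct $i\in I_{\mathrm{odd}}$ have no constituent in common. This is possible because the representation of $\Weil{\R}$ induced from $(z/\bar{z})^\mu$, for $\mu\in\frac12\Z_{>0}$, is irreducible, and is orthogonal or symplectic according as $\mu$ is an integer or not.

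\paragraph{The indices with $b_i$ odd.}
Apply Lemma \ref{lem:globalization}, with $\Sigma$ consisting of $u$ and the real places, to obtain $\dot{\phi}_i$ for $i\in I_{\mathrm{odd}}$.

\paragraph{The indices with $b_i$ even.}
Next choose distinct finite places $v_j\neq u$, for $j\in I_{\mathrm{even}}$, at which all the representations just constructed are unramified. At each $v_j$ fix a ramified quadratic character $\zeta_j$. For $d\geq0$, let $\beta_j(d)$ be a sum of $\lfloor d/2\rfloor$ distinct two-dimensional irreducible orthogonal representations of the Weil group of $\dot{F}_{v_j}$, plus the trivial character if $d$ is odd. There are infinitely many such two-dimensional representations: for a quadratic extension $E$ of $\dot{F}_{v_j}$, induce the characters of order greater than two of the infinite compact group $E^\times/\dot{F}_{v_j}^\times$.

For $i\in I_{\mathrm{even}}$, apply Lemma \ref{lem:globalization} with all the $v_j$ added to $\Sigma$, prescribing
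\[ \dot{\phi}_{i,v_j}=\begin{cases}\zeta_j\oplus\beta_j(d_j-1), & i=j,\\ \beta_j(d_i), & i\neq j.\end{cases} \]

Put $\dot{\psi}:=\bigoplus_{i\in I}\dot{\phi}_i\boxtimes r(b_i)$. Its summands are distinct, as one sees at $w$ and at the $v_j$. So $\dot{\psi}$ is discrete, $\dot{\psi}_u=\psi$, and the map $\cS_{\dot{\psi}}=\bmu_2^I\to\cS_\psi$ is surjective. Enlarge $\{u,w\}\cup\{v_j\}_j$ to a finite set $V$ as in Proposition \ref{prop:multiplicity}.

\begin{lemma}\label{lem:all-characters}
For every character $\omega$ of $\cS_{\dot{\psi}}$, there are genuine irreducible representations $\pi_v$, for $v\in V\smallsetminus\{u\}$, such that
\[ \prod_{v\in V\smallsetminus\{u\}}m_{\dot{\psi}_v}(\pi_v;s)=\omega(s) \qquad\text{for all } s\in\cS_{\dot{\psi}}. \]
\end{lemma}
\begin{proof}
Write $\omega(s)=\prod_{i\in C}s_i$ with $C\subset I$.

Consider first the place $w$. All $\dot{\phi}_{i,w}$ are bounded, so the part of $\phi_{\dot{\psi}_w}$ of exponent zero is $\bigoplus_{i\in I_{\mathrm{odd}}}\dot{\phi}_{i,w}$. This is a multiplicity-free sum of irreducible symplectic representations. For each $i\in C\cap I_{\mathrm{odd}}$, pick one constituent of $\dot{\phi}_{i,w}$. The product of the corresponding coordinates is a character of $\cS_{\phi_{\dot{\psi}_w}}$ that pulls back to $\prod_{i\in C\cap I_{\mathrm{odd}}}s_i$. Take for $\pi_w$ its test representation from Proposition \ref{prop:first}.

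Now let $j\in C\cap I_{\mathrm{even}}$. The parameter $\dot{\psi}_{v_j}$ has trivial monodromy. Apart from those coming from $\zeta_j\boxtimes r(b_j)$, the irreducible constituents of $\phi_{\dot{\psi}_{v_j}}$ are unramified characters, or two-dimensional with non-zero exponent. Hence $\dot{\psi}_{v_j}$ is $\zeta_j$-isolated, and $\phi_{\dot{\psi}_{v_j}}$ has no irreducible symplectic constituent. Proposition \ref{prop:second} provides $\pi_{v_j}$ with $m_{\dot{\psi}_{v_j}}(\pi_{v_j};s)=s_j$.

At every other place $v\in V\smallsetminus\{u\}$, take $\pi_v=J(\phi_{\dot{\psi}_v},\mathbf{1})$. It contributes the factor $1$ by Proposition \ref{prop:first}.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The first assertion is Lemma \ref{lem:induction} (i). Parabolic induction preserves finite length and unitarity, and $\sigma_\tau$ is unitary for bounded $\tau$. By Lemma \ref{lem:induction} (ii) we may therefore assume that $\psi$ has good parity. The case $\psi=0$ is trivial, so we may use the data of \S\ref{sec:aux}.

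Pull $\chi$ back to $\cS_{\dot{\psi}}$, and apply Lemma \ref{lem:all-characters} to $\omega=\epsilon_{\dot{\psi}}\chi$. Put $\pi_v=\pi^\circ_{\dot{\psi}_v}$ for $v\notin V$. For any genuine irreducible representation $\pi$ of $\tilde{G}$, Proposition \ref{prop:multiplicity} gives
\[ \mult\Bigl(\pi\otimes\bigotimes\nolimits'_{v\neq u}\pi_v\Bigr)=|\cS_{\dot{\psi}}|^{-1}\sum_{s\in\cS_{\dot{\psi}}}\chi(s)\,m_\psi(\pi;s). \]
Since $\cS_{\dot{\psi}}\to\cS_\psi$ is surjective, \eqref{eq:fourier} identifies the right side with the coefficient of $\pi$ in $\pi_{\psi,\chi}$. The left side is a multiplicity in $L^2_{\dot{\psi}}$. It is thus a non-negative integer, and it vanishes unless $\pi$ is unitary. Only finitely many $\pi$ occur, because every $T_{\psi,x}$ is a virtual character.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Theorem \ref{thm:local} and Fourier inversion in \eqref{eq:fourier}, the function $m_{\dot{\psi}_v}(\pi_v;\cdot)$ is the sum of the labels of the members of $\Pi_{\dot{\psi}_v}$ isomorphic to $\pi_v$. At a place where the covering and $\dot{\psi}$ are unramified, Lemma \ref{lem:unramified} then shows that $\Pi_{\dot{\psi}_v}$ has exactly one spherical member. It is $\pi^\circ_{\dot{\psi}_v}$, and its label is trivial.

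Consequently every irreducible constituent $\dot{\pi}$ of either side of the asserted decomposition has $\pi_v=\pi^\circ_{\dot{\psi}_v}$ for almost all $v$. Given such a $\dot{\pi}$, take $V$ large enough for Proposition \ref{prop:multiplicity} to apply, and expand the product in \eqref{eq:mult}. By orthogonality of characters, $\mult(\dot{\pi})$ is the number of families of members of the packets $\Pi_{\dot{\psi}_v}$ that are isomorphic to $(\pi_v)_v$ and whose labels have product $\epsilon_{\dot{\psi}}$ on $\cS_{\dot{\psi}}$. This is the assertion.
\end{proof}

\end{document}
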